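\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\Ent}{\mathbf H}
\newcommand{\MI}{\mathbf I}
\newcommand{\LIST}{\mathsf{LIST}}
\newcommand{\CP}{\mathsf{CPRUNE}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\TV}{TV}

\title{List Recovery of Subspace-Design Codes\\ with the Optimal Exponent}
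\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Folded Reed--Solomon (FRS) codes of rate $R$ can be list-recovered from input lists of size $\ell$ and an error fraction $1-R-\eps$, but the output may contain $\ell^{\lfloor R/\eps\rfloor}$ codewords. Goyal and Guruswami showed how to describe, in time polynomial in $\ell/\eps$, a set of size $\ell^{O((\log\ell)/\eps)}$ containing the output. Brakensiek, Chen, Dhar and Zhang bounded the output size by roughly $(\ell/(R+\eps))^{1+R/\eps}$ and asked for a matching algorithm.

We show that $R/\eps$ is the correct exponent for both problems. For sufficiently large folding, the list has size at most $\poly(\ell/\eps)\cdot\ell^{R/\eps}$, which is tight up to the polynomial factor. For every fixed $\gamma>0$, a randomized algorithm running in time $\widetilde O(n)\cdot\poly(\ell/\eps)$ describes a superset of the list of size $\poly(\ell/\eps)\cdot\ell^{(1+\gamma)R/\eps}$, which can be enumerated with polynomial overhead. Both results hold for any subspace-design code, given a low-dimensional space containing the list.

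We also disprove the conjecture of Goyal and Guruswami that the list is exactly a union of few low-dimensional sum-sets. Its weakening from equality to containment would imply constant-query locally decodable codes of polynomial length.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

In list recovery, a decoder is given a few candidate symbols at every position and must find all codewords that match the candidates in many positions. The notion was named in \cite{GI01} and has become a standard tool in coding theory and pseudorandomness.

\textbf{List-Recovery.} A code $\cC\subseteq\Sigma^n$ is $(\rho,\ell,L)$ list-recoverable if, for all sets $L_1,\dots,L_n\subseteq\Sigma$ of size at most $\ell$, at most $L$ codewords $c$ satisfy $c_i\in L_i$ for at least $(1-\rho)n$ indices $i$.

For codes of rate $R$ the best possible radius is $1-R$. Folded Reed--Solomon codes reach radius $1-R-\eps$ \cite{GR08}, and their lists lie in affine spaces of dimension $O(\ell/\eps)$ \cite{GW13} that can be found in near-linear time \cite{GHKS25}. It remains to \emph{prune} this space, that is, to find the close codewords inside it. The algorithms of \cite{KRSW23,Tam24} do so with list size $(\ell/\eps)^{O((1+\log\ell)/\eps)}$. On the other hand, every linear code has lists of size $\ell^{\lfloor R/\eps\rfloor}$ \cite{CZ25,LMS25,LS25}.

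Two works narrowed this gap using the \emph{subspace-design} property of FRS codes. Goyal and Guruswami \cite{GG25} showed that the list lies in a union of $\poly(\ell/\eps)$ efficiently computable sum-sets $A_1+\dots+A_u$, with $|A_j|\le\ell$ and $u=O((\log\ell)/\eps)$. Brakensiek, Chen, Dhar and Zhang \cite{BCDZ25} proved, without an algorithm, a list-size bound of roughly $(\ell/(R+\eps))^{1+R/\eps}$.

Two gaps remained. The known algorithms search a set of size superpolynomial in $\ell$, even for fixed $\eps$. And the combinatorial bound exceeds the lower bound by a factor exponential in $1/\eps$. This paper addresses both.

\subsection{Our Results}

Call an $\F_q$-linear space $\cH\subseteq(\F_q^s)^n$ a \emph{$\tau$-design} if, for every subspace $U\subseteq\cH$, the vectors of $U$ that vanish at a random coordinate form a space of expected dimension at most $\tau\dim U$. In a good subspace-design code of rate $R$, every low-dimensional subspace is a $\tau$-design with $\tau\approx R$. Given input lists of size at most $\ell$, write $\LIST(\cH,\alpha)$ for the set of vectors of $\cH$ that agree with the lists on at least $\alpha n$ coordinates. For $T\subseteq[n]$, define the \emph{box}
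\[ Z(T)=\{c\in\cH: c_i\in L_i\text{ for all }i\in T\}. \]

\begin{theorem}\label{thm:main}
Let $\cH$ be a $\tau$-design of dimension at most $r$, where $r\ge2$. Let $\eps>0$, $\alpha=\tau+\eps\le1$, $K=\alpha/\eps$ and $\gamma\in(0,1]$. There is a randomized algorithm that outputs
\[ N=r^{O(1/\gamma)}\cdot\poly(1/\eps,\log 2\ell) \]
sets $T_1,\dots,T_N\subseteq[n]$, each of size $O(\gamma^{-2}K\log r)$, in time $\widetilde O(n)\cdot\poly(N,s,\log q)$. With probability at least $1/2$ we have $\LIST(\cH,\alpha)\subseteq\bigcup_j Z(T_j)$. Every output set satisfies the following.
\begin{enumerate}
\item The box $Z(T_j)$ has at most $\ell^{(1+\gamma)K}$ elements. They can be listed deterministically in time $\ell^{(1+\gamma)K}\cdot\poly(\ell,r,s,\log q,1/\eps,1/\gamma)$.
\item The box $Z(T_j)$ lies in an efficiently computable sum-set with at most $2K\ln^+(r/K)+K+1$ summands, each of size at most $\ell$. Here $\ln^+=\max(\ln,0)$.
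\end{enumerate}
\end{theorem}

For fixed $\gamma$, the second item is the sum-set structure of \cite[Theorem 1.1]{GG25}. The first item is the improvement. Only $\ell^{(1+\gamma)K}$ elements of each sum-set need to be considered, and they can be generated directly. Thus the exponent loses its logarithmic factor, and its constant approaches the optimal one.

For the size of the list itself, no slack $\gamma$ is needed.

\begin{theorem}\label{thm:size}
In the setting of Theorem~\ref{thm:main}, $\ |\LIST(\cH,\alpha)|\le(r/\eps)^2\cdot\ell^{K}$.
\end{theorem}

The bound of \cite{BCDZ25} in this setting is $\alpha^{-K}\ell^K$, so we replace the exponential factor $\alpha^{-K}$ by a polynomial one. The table shows the resulting bounds for FRS codes of constant rate and sufficiently large folding (Theorem~\ref{thm:frs}), with $\poly(\ell/\eps)$ factors omitted.

\begin{center}
\begin{tabular}{lll}
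Source & Size of a set containing the list & Algorithmic\\\hline
\cite{GG25} & $\ell^{O((\log\ell)/\eps)}$ & yes\\
\cite{BCDZ25} & $(\ell/(R+\eps))^{R/\eps}$ & no\\
Theorem~\ref{thm:main} & $\ell^{(1+\gamma)R/\eps}$, for any fixed $\gamma>0$ & yes\\
Theorem~\ref{thm:size} & $\ell^{R/\eps}$ & no\\\hline
Lower bound \cite{CZ25,LMS25,LS25} & $\ell^{R/\eps}$ &
\end{tabular}
\end{center}

Goyal and Guruswami conjectured that the list of an FRS code is \emph{equal} to a union of $\poly(\ell/\eps)$ sum-sets with $O((R+\eps)/\eps)$ summands of size $\ell$ \cite[Conjecture 5.2]{GG25}. They noted that this would give a list size of $\poly(\ell/\eps)\cdot\ell^{O(R/\eps)}$. Theorem~\ref{thm:size} proves that consequence at every rate. The conjecture itself is false.

\begin{theorem}[Informal; see Theorems~\ref{thm:exact} and~\ref{thm:ldc}]
Writing the list of an FRS code as a union of such sum-sets can require $\ell^{R/\eps}/\poly(\ell/\eps)$ of them. Moreover, if the list were always \emph{contained} in $\poly(\ell/\eps)$ such sum-sets, then there would be constant-query binary locally decodable codes of polynomial length.
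\end{theorem}

The second statement is a barrier rather than a refutation, since the existence of such codes is open. It explains why Theorem~\ref{thm:main} uses boxes instead of sum-sets with fewer summands.

\subsection{Overview of Techniques}

Earlier pruning algorithms maintain one subspace and shrink it by fixing coordinates. Late in the process, a new coordinate mostly repeats what is already known, yet it still costs a factor $\ell$. We run many pruning processes at once, arranged as a \emph{chain} of subspaces, and pass the part of a coordinate that is redundant for one process on to the next. After $t$ steps, about $t/K$ processes have finished. Their costs multiply to at most $\ell^t$, so every codeword of the box is found by some process at cost about $\ell^K$.

To choose the coordinates, we adapt the weighted sampling of Ashvinkumar, Habib and Srivastava \cite{AHS25}, in the list-oblivious form used in \cite{GG25}. The dimension is replaced by an exponentially weighted average of the dimensions in the chain.

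For Theorem~\ref{thm:size}, we trace the factor $\alpha^{-K}$ in \cite{BCDZ25} to the information that a random agreeing coordinate carries about a random codeword of the list. The weights of \cite{AHS25} show that a whole pruning sequence carries at most $\log(r/\eps)$ information. So, after conditioning on a suitable prefix, the next coordinate carries very little.

\subsection{Related Work}

Subspace designs were introduced in \cite{GX13} and constructed explicitly in \cite{GK16}; constant-alphabet subspace-design codes appear in \cite{GGH26}. Making the bound of \cite{BCDZ25} algorithmic is posed as an open problem in both \cite{BCDZ25} and \cite{GG25}. Recent explicit codes attain list size $\poly(\ell/\eps)$ by giving up linearity \cite{BCC26}; see also \cite{NearOpt26}. These results concern other codes, and the decoder of \cite{BCC26} uses the sum-sets of \cite{GG25}. Chen and Zhang \cite{CZ25} conjectured an exact trade-off for FRS codes, which is listed as open in \cite{CCSZ26}. Remark~\ref{rem:cz} gives a counterexample.

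Our chain operation is a linear-algebraic form of uncrossing, which underlies proofs of Shearer-type inequalities \cite{BB12}. Turning such proofs into enumeration algorithms is an idea from worst-case optimal database joins \cite{NPRR18,ANS17}. Connections between sum-set covers and data-structure lower bounds appear in \cite{DGW19}.

\section{Preliminaries}

Let $\Sigma=\F_q^s$, and let $\pi_i:\Sigma^n\to\Sigma$ be the $i$th coordinate map. An \emph{additive code} of rate $R$ is an $\F_q$-subspace of $\Sigma^n$ of dimension $Rsn$. For a subspace $U$, write $U_i=U\cap\ker\pi_i$. Spaces are given by bases, and their elements by coefficient vectors. We write $\Ent$, $\MI$ and $\TV$ for entropy, mutual information and total variation distance. Running times ignore the bit lengths of rational parameters.

\subsection{The list-recovery problem}

Given nonempty lists $L_1,\dots,L_n\subseteq\Sigma$ of size at most $\ell$, let $\agr(c)=\{i:c_i\in L_i\}$ and
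\[ \LIST(\cH,\alpha)=\{c\in\cH:|\agr(c)|\ge\alpha n\}. \]
Note that we index the list by the agreement $\alpha$; the decoding radius is $1-\alpha$.

\begin{definition}
A \emph{$(u,v)$ sum-set} is a set $A_1+\dots+A_{u'}\subseteq\Sigma^n$ with $u'\le u$ and $1\le|A_j|\le v$ for all $j$.
\end{definition}

\subsection{Folded Reed--Solomon Codes}

Let $q>sn$, let $\omega$ generate $\F_q^\times$, and let $\xi_1,\dots,\xi_n$ be such that the $sn$ points $\omega^j\xi_i$ with $0\le j<s$ are distinct. The $s$-folded Reed--Solomon code of rate $R$ encodes a polynomial $f$ of degree less than $Rsn$ by the symbols $(f(\xi_i),\dots,f(\omega^{s-1}\xi_i))$ for $i\in[n]$.

\begin{theorem}[\cite{GW13,GHKS25}; Theorem 4.1 of \cite{GG25}]\label{thm:gw}
Let $\cC$ be such a code and let $1\le r_0<s$. An affine subspace of $\cC$ of dimension at most $r_0$ that contains $\LIST\bigl(\cC,\frac{s}{s-r_0}(R+\ell/r_0)\bigr)$ can be found deterministically in time $\widetilde O(n\log q)\cdot\poly(\ell,s)$.
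\end{theorem}

\subsection{Subspace-Design Codes}

\begin{definition}
A linear space $\cH\subseteq\Sigma^n$ is a \emph{$\tau$-design} if $\sum_{i=1}^n\dim U_i\le\tau n\dim U$ for every subspace $U\subseteq\cH$.
\end{definition}

Thus a code is a $\tau(\cdot)$-subspace-design code in the sense of \cite{GG25} when each of its subspaces of dimension at most $r$ is a $\tau(r)$-design.

\begin{theorem}[\cite{GK16}]\label{thm:gk}
For $r\le s$, every subspace of dimension at most $r$ of an $s$-folded Reed--Solomon code of rate $R$ is an $\frac{sR}{s-r+1}$-design.
\end{theorem}

We also use the following case of the discrete Brascamp--Lieb inequality. Its relevance to list recovery was discovered in \cite{BCDZ25}.

\begin{theorem}[\cite{CDKSY13,BCDZ25}; Lemma A.3 of \cite{GG25}]\label{thm:bl}
If $X$ is a random vector in a $\tau$-design, then $\sum_{i=1}^n\Ent(X\mid X_i)\le\tau n\,\Ent(X)$.
\end{theorem}

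\section{Structure Theorems and Algorithms}

Throughout this section, $\cH,r,\tau,\eps,\alpha,K$ are as in Theorem~\ref{thm:main}. We assume $\cH\ne\{0\}$, as otherwise there is nothing to prove.

\subsection{A review of subspace pruning}

The algorithm of \cite{GG25} starts from $U=\cH$ and repeatedly replaces $U$ by $U_i$. It samples $i$ with probability proportional to $\dim U_i+\eta$, for a small $\eta>0$, among the coordinates that shrink $U$ by a factor $1-\Omega(1/K)$. With probability $\poly(\eps/r)$, all sampled coordinates lie in the agreement set of a given close codeword.

That algorithm stops as soon as the sampled set $T$ determines the codeword, which gives $|Z(T)|\le\ell^{|T|}$. Ours keeps sampling until $T$ determines the codeword many times over. This makes $T$ larger and $Z(T)$ smaller.

\subsection{Our pruning algorithm for list-recovery}

\begin{definition}
A \emph{chain} is a sequence of subspaces $\{0\}=U^0\subseteq U^1\subseteq U^2\subseteq\cdots$ with $U^m=\cH$ for all large $m$. The \emph{initial chain} has $U^m=\cH$ for all $m\ge1$. To \emph{insert} a coordinate $i$ is to replace every $U^m$ with $m\ge1$, simultaneously, by
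\[ \widetilde U^m=U^{m-1}+U^m_i . \]
\end{definition}

Fix an integer $D\ge5$ and put $\delta=1/D$. For a chain, define
\[ \Psi=\delta\sum_{m\ge1}(1-\delta)^{m-1}\dim U^m,\qquad
\Psi_i=\delta\sum_{m\ge1}(1-\delta)^{m-1}\dim U^m_i,\qquad x_i=\frac{\Psi_i}{\Psi}. \]
We always have $\Psi>0$, and the initial chain has $\Psi=\dim\cH$. Applying the design property to each $U^m$ gives
\begin{equation}\label{eq:avg}
\sum_{i=1}^n x_i\le\tau n .
\end{equation}

\begin{lemma}\label{lem:insert}
Inserting $i$ produces a chain, and for every $m\ge1$,
\begin{equation}\label{eq:preimage}
\widetilde U^m=\{v\in U^m:\pi_i(v)\in\pi_i(U^{m-1})\},\qquad \pi_i(\widetilde U^m)=\pi_i(U^{m-1}).
\end{equation}
The new potentials are $\widetilde\Psi=\bigl(1-\delta(1-x_i)\bigr)\Psi$ and $\widetilde\Psi_i=\Psi_i$.
\end{lemma}

\begin{proof}
We have $U^{m-1}\subseteq\widetilde U^m\subseteq U^m$, so the result is a chain. The identities \eqref{eq:preimage} follow from the definition and $U^{m-1}\subseteq U^m$. Since $U^m_i\subseteq\widetilde U^m\subseteq U^m$, we get $\widetilde U^m_i=U^m_i$, and so $\widetilde\Psi_i=\Psi_i$. Finally $U^{m-1}\cap U^m_i=U^{m-1}_i$, so
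\[ \dim\widetilde U^m=\dim U^{m-1}+\dim U^m_i-\dim U^{m-1}_i . \]
Summing with weights gives $\widetilde\Psi=(1-\delta)\Psi+\Psi_i-(1-\delta)\Psi_i=(1-\delta+\delta x_i)\Psi$.
\end{proof}

Set
\[ \eta=\delta\eps,\qquad \beta=\frac{\tau+\eta}{\alpha}=1-\frac{1-\delta}{K},\qquad \psi=r^{-D}. \]

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Algorithm} $\CP(\cH,D)$: Pruning a chain.

Start from the initial chain. While $\Psi>\psi$, perform the following \emph{round}.
\begin{enumerate}
\item Sample $i$ from $G=\{i:x_i<\beta\}$ with probability proportional to $x_i+\eta$.
\item Insert $i$ repeatedly, until $x_i\ge\beta$ or $\Psi\le\psi$.
\end{enumerate}
Output the sequence $i_1,\dots,i_t$ of all insertions, with repetitions.
\end{minipage}}
\end{center}

The set $G$ is nonempty by \eqref{eq:avg}, because $\beta>\tau$. The algorithm never looks at the lists. We first show that it drives many levels of the chain to zero.

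\begin{lemma}\label{lem:levels}
Every run of $\CP$ stops after $t=O(D^2K\log r)$ insertions. If $M$ is the largest index with $U^M=\{0\}$ in the final chain, then $1\le M\le t$ and $t/M\le(1+5/D)K$.
\end{lemma}

\begin{proof}
Each insertion is made when $x_i<\beta$. By Lemma~\ref{lem:insert}, it multiplies $\Psi$ by at most $\exp(-\delta(1-\delta)/K)$. Since $\Psi$ starts at most $r$, and exceeds $r^{-D}$ before the last insertion, the bound on $t$ follows.

Let $\lambda=\ln(1/\Psi)$ for the final chain, so that $\lambda\ge D\ln r>0$. Then
\[ t\,\delta(1-\delta)/K\le\lambda+\ln r\le(1+\delta)\lambda . \]
All levels above $M$ are nonzero, so $\Psi\ge(1-\delta)^M$ and $\lambda\le M\delta/(1-\delta)$. Hence $M\ge1$ and
\[ \frac tM\le\frac{1+\delta}{(1-\delta)^2}\,K\le(1+5\delta)K, \]
where the last step uses $\delta\le1/5$. Finally $M\le t$, because $U^m=\cH$ for $m>t$.
\end{proof}

Next we show that the algorithm has a good chance of avoiding all errors of a given codeword. The induction is modelled on those of \cite{AHS25,GG25}.

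\begin{lemma}\label{lem:success}
If $S\subseteq[n]$ and $|S|\ge\alpha n$, then all coordinates output by $\CP$ lie in $S$ with probability at least $\eps/(Dr^{D+1})$.
\end{lemma}

\begin{proof}
We claim that, from the start of any round with potential $\Psi>\psi$, all remaining samples lie in $S$ with probability at least $\eta\psi/\Psi$. Applied to the first round, this proves the lemma. The number of rounds is bounded, so we may use backward induction.

Let $|G|=(1-b)n$. Coordinates outside $G$ have $x_i\ge\beta$, so \eqref{eq:avg} gives
\begin{equation}\label{eq:norm}
\sum_{i\in G}(x_i+\eta)\le(\tau-\beta b+\eta)n=\beta(\alpha-b)n\le\beta\,|S\cap G| .
\end{equation}
For $i\in S\cap G$, let $p_i$ be the probability of success given that this round samples $i$. We show that
\begin{equation}\label{eq:step}
(x_i+\eta)\,p_i\ge\beta\eta\psi/\Psi .
\end{equation}
If the algorithm stops after this round, then $p_i=1$, and \eqref{eq:step} holds because $\beta\psi/\Psi\le1$. Otherwise the round ends with values $\Psi'>\psi$ and $x_i'\ge\beta$. Inserting $i$ does not change $\Psi_i$, so $x_i=x_i'\Psi'/\Psi\ge\beta\Psi'/\Psi$. By induction $p_i\ge\eta\psi/\Psi'$, which again gives \eqref{eq:step}.

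Summing \eqref{eq:step} over $S\cap G$ and dividing by \eqref{eq:norm} proves the claim.
\end{proof}

\subsection{Structure from complete agreement}

The next lemma is pure linear algebra. It does not use the design property.

\begin{lemma}\label{lem:box}
Suppose that inserting $i_1,\dots,i_t$ into the initial chain yields $U^M=\{0\}$, where $M\ge1$. Let $T=\{i_1,\dots,i_t\}$. Then, for nonempty lists of arbitrary sizes,
\[ |Z(T)|^M\le\prod_{j=1}^t|L_{i_j}| . \]
If all lists have size at most $\ell$, then $Z(T)$ can be listed deterministically in time $\ell^{t/M}\cdot\poly(t,\ell,r,s,\log q)$.
\end{lemma}

\begin{proof}
Write $U^m(j)$ for level $m$ after $j$ insertions. For each $m\in[M]$ we build a weighted tree. Its nodes at depth $j$ are the cosets of $U^m(j)$ in $\cH$, with edges given by inclusion. The root is $\cH$, and the leaves are the points of $\cH$. An edge from a node $A$ at depth $j-1$ to a child $A'$ has weight
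\[ \frac{|L_{i_j}\cap\pi_{i_j}(A')|}{|L_{i_j}\cap\pi_{i_j}(A)|}, \]
where $0/0=0$. The weight of a node is the product of the edge weights on its path from the root.

By the first identity in \eqref{eq:preimage}, distinct children of $A$ have disjoint images under $\pi_{i_j}$. So the edge weights out of $A$ sum to at most $1$, and the node weights at each depth sum to at most $1$.

Fix $c\in Z(T)$, and let $P_m(c)$ be its weight as a leaf of tree $m$. For $0\le m\le M$, put
\[ n_j^m=\bigl|L_{i_j}\cap\pi_{i_j}\bigl(c+U^m(j-1)\bigr)\bigr| . \]
Since $c_{i_j}\in L_{i_j}$, these numbers are positive and $n^0_j=1$. By the second identity in \eqref{eq:preimage}, the $j$th edge on the path to $c$ in tree $m$ has weight $n_j^{m-1}/n_j^m$. The product over $m$ telescopes:
\begin{equation}\label{eq:telescope}
\prod_{m=1}^MP_m(c)=\prod_{j=1}^t\frac1{n_j^M}\ge\prod_{j=1}^t\frac1{|L_{i_j}|}.
\end{equation}
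By the AM--GM inequality, $\frac1M\sum_mP_m(c)\ge\prod_j|L_{i_j}|^{-1/M}$. The left side sums to at most $1$ over all $c$. This proves the size bound.

For the algorithm, let $B=\lceil\ell^{t/M}\rceil$. By \eqref{eq:telescope}, every $c\in Z(T)$ has weight at least $1/B$ in some tree, and so do all its ancestors there. Explore the nodes of weight at least $1/B$ in each tree, and keep the leaves that lie in $Z(T)$. Each tree has at most $B$ such nodes per depth. A node has at most $\ell$ children of positive weight, which are found by solving one linear system per symbol of the relevant list.
\end{proof}

The same lemma recovers the sum-set structure. The last step of the proof is the reduction of \cite[Section 3.3]{GG25}.

\begin{lemma}\label{lem:sumset}
In Lemma~\ref{lem:box}, suppose that $t/M\le2K$ and that all lists have size at most $\ell$. Then $Z(T)$ lies in an efficiently computable $(2K\ln^+(r/K)+K+1,\ \ell)$ sum-set.
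\end{lemma}

\begin{proof}
Let $W\subseteq\cH$ be a subspace. Applying Lemma~\ref{lem:box} to the lists $\pi_i(W)$ gives $M\dim W\le\sum_j\dim\pi_{i_j}(W)$. So some $i\in T$ has $\dim W_i\le(1-\frac1{2K})\dim W$.

Start from $W=\cH$ and repeatedly pass to such a $W_i$. After $\lceil2K\ln^+(r/K)\rceil$ steps the dimension is at most $K$, and after at most $K$ further steps it is zero. Let $T'$ be the set of coordinates used. Projection onto $T'$ is injective on $\cH$, so there are linear maps $\varphi_i:\Sigma\to\cH$ with $c=\sum_{i\in T'}\varphi_i(c_i)$ for all $c\in\cH$. Hence $Z(T)\subseteq\sum_{i\in T'}\varphi_i(L_i)$.
\end{proof}

\subsection{A list-size bound with the sharp exponent}

Let $\Lambda=\LIST(\cH,\alpha)$, which we may assume is nonempty. For each $c\in\Lambda$, fix a set $S_c\subseteq\agr(c)$ of size exactly $a=\lceil\alpha n\rceil$. The next lemma is the entropy argument of \cite{BCDZ25}, with one term left unestimated. Their bound follows from it, since $\MI(X;J)\le\log(1/\alpha)$.

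\begin{lemma}\label{lem:info}
Let $X$ be any random element of $\Lambda$, and let $J$ be uniform in $S_X$. Then $\Ent(X)\le K\bigl(\log\ell+\MI(X;J)\bigr)$.
\end{lemma}

\begin{proof}
We have $\Pr[J=i]=\Pr[i\in S_X]/a$, and the law of $X$ given $J=i$ is its law given $i\in S_X$. Conditioning does not increase entropy, so by Theorem~\ref{thm:bl},
\[ \Ent(X\mid J,X_J)=\frac1a\sum_i\Pr[i\in S_X]\,\Ent(X\mid X_i,\ i\in S_X)\le\frac1a\sum_i\Ent(X\mid X_i)\le\frac\tau\alpha\Ent(X). \]
Also $\Ent(X_J\mid J)\le\log\ell$. Substitute both bounds into
\[ \Ent(X)=\MI(X;J)+\Ent(X_J\mid J)+\Ent(X\mid J,X_J), \]
and use $1-\tau/\alpha=1/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $X$ be uniform in $\Lambda$, let $k=\lceil K\rceil$, and put $W^0=\cH$. For $t=1,\dots,k$, proceed as follows. If $W^{t-1}\ne\{0\}$, draw $J_t$ uniformly from $S_X$ with fresh randomness, and put $W^t=W^{t-1}\cap\ker\pi_{J_t}$. Otherwise put $J_t=\bot$ and $W^t=\{0\}$. Let $Y_t=(J_1,\dots,J_t)$ and $I_t=\MI(X;Y_t)$, so that $0=I_0\le I_1\le\dots\le I_k$.

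\emph{Step 1: $\log|\Lambda|\le K\log\ell+2I_k$.} Fix $t\le k-1$ and condition on a value of $Y_t$, which determines $W^t$. If $W^t\ne\{0\}$, apply Lemma~\ref{lem:info} to the conditional law of $X$. If $W^t=\{0\}$, then $X$ is determined by at most $t$ symbols from known lists, so its conditional entropy is at most $t\log\ell\le K\log\ell$. Averaging over $Y_t$ gives
\[ \log|\Lambda|-I_t=\Ent(X\mid Y_t)\le K\log\ell+K\,\MI(X;J_{t+1}\mid Y_t)=K\log\ell+K(I_{t+1}-I_t). \]
Now average over $t=0,\dots,k-1$, and use $I_t\le I_k$ and $K\le k$.

\emph{Step 2: $I_k\le\log(r/\eps)$.} Define a measure $\nu$ on sequences, one step at a time. If the current space $W$ is zero, the next entry is $\bot$. Otherwise the entry $i$ gets mass
\[ \frac{\dim W_i+\eps}{\alpha n\dim W}. \]
These masses sum to at most $(\tau\dim W+\eps)/(\alpha\dim W)\le1$. So $\nu$ has total mass at most $1$, and Gibbs' inequality gives
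\[ I_k\le\E\log\frac{\Pr[Y_k\mid X]}{\nu(Y_k)} . \]
Let $d_t=\dim W^t$, and let $t^*\ge1$ be the last step with $J_{t^*}\ne\bot$. Since $a\ge\alpha n$, every outcome satisfies
\[ \frac{\Pr[Y_k\mid X]}{\nu(Y_k)}\le\prod_{t=1}^{t^*}\frac{d_{t-1}}{d_t+\eps}\le\frac{d_0}{d_{t^*}+\eps}\le\frac r\eps . \]
The two steps together prove the theorem.
\end{proof}

\subsection{Combining pruning and structure results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $D=\lceil5/\gamma\rceil$ and $p=\eps/(Dr^{D+1})$. Run $\CP(\cH,D)$ independently
\[ N=\bigl\lceil p^{-1}\ln\bigl(2(r/\eps)^2\ell^K\bigr)\bigr\rceil \]
times, and let $T_j$ be the set of coordinates output by run $j$. By Lemma~\ref{lem:success} with $S=\agr(c)$, a fixed $c\in\Lambda$ lies in none of the boxes with probability at most $e^{-pN}$. By Theorem~\ref{thm:size} and a union bound, the boxes cover $\Lambda$ with probability at least $1/2$.

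Lemma~\ref{lem:levels} bounds $|T_j|$ and gives $t/M\le(1+\gamma)K$. The two items then follow from Lemmas~\ref{lem:box} and~\ref{lem:sumset}. At most $t$ positive levels of the chain differ from $\cH$, so each run takes time $\widetilde O(n)\cdot\poly(t,D,r,s,\log q)$ by Gaussian elimination.
\end{proof}

\begin{remark}
In the zero-error case $\alpha=1$, every run of $\CP$ gives a box containing the list, so one run with arbitrary choices suffices. Taking $D=\lceil5K\log_2(2\ell)\rceil$ gives a deterministic algorithm and a single box with at most $2\ell^K$ elements.
\end{remark}

\section{Efficient list-recovery of FRS codes}

\begin{theorem}\label{thm:frs}
Let $R,\eps>0$ with $R+\eps\le1$, and let $\gamma\in(0,1]$. Let $\cC$ be an $s$-folded Reed--Solomon code of rate $R$ with $s\ge25\ell/(\gamma\eps^2)$.
\begin{enumerate}
\item In time $\widetilde O(n)\cdot\poly(s,\log q)\cdot(2\ell/\eps)^{O(1/\gamma)}$ one can output $(2\ell/\eps)^{O(1/\gamma)}$ boxes, each of size at most $\ell^{(1+\gamma)(R+\eps)/\eps}$, that cover $\LIST(\cC,R+\eps)$ with probability at least $1/2$.
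\item With the same probability, the list itself can be computed in time
\[ \widetilde O(n)\cdot\poly(s,\log q)\cdot(2\ell/\eps)^{O(1/\gamma)}\cdot\ell^{(1+\gamma)R/\eps}. \]
\item If $s\ge25\ell/\eps^3$, then $|\LIST(\cC,R+\eps)|\le64\,\eps^{-4}\,\ell^{R/\eps+4}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $r_0=\lceil4\ell/\eps\rceil\le5\ell/\eps$, so that $r_0/(s-r_0)\le\gamma\eps/4$. Then
\[ \tfrac{s}{s-r_0}(R+\ell/r_0)\le(1+\eps/4)(R+\eps/4)\le R+\eps . \]
So Theorem~\ref{thm:gw} finds an affine space containing the list. Its linear span $\cH$ has dimension at most $r=r_0+1\le6\ell/\eps$. By Theorem~\ref{thm:gk}, $\cH$ is a $\tau$-design for $\tau=R+\gamma\eps/4$. The gap between $\alpha=R+\eps$ and $\tau$ is $\eps'=(1-\gamma/4)\eps$, and
\[ K=\alpha/\eps'\le(1+\gamma/3)(R+\eps)/\eps . \]

Apply Theorem~\ref{thm:main} with gap $\eps'$ and slack $\gamma/2$. The first item follows, since $(1+\gamma/2)(1+\gamma/3)\le1+\gamma$. For the second, list each box and compute the agreement of each of its elements. For the third, take $\gamma=\eps$. Then $K\le R/\eps+4/3$ and $r/\eps'\le8\ell/\eps^2$, and Theorem~\ref{thm:size} applies.
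\end{proof}

For fixed $R$ and $\ell\ge2$, the choice $\gamma=\sqrt\eps$ gives running time $\widetilde O(n)\cdot\poly(s,\log q)\cdot\ell^{(1+o(1))R/\eps}$ as $\eps\to0$, uniformly in $\ell$. The exponent $R/\eps$ is optimal by \cite{CZ25,LMS25,LS25}. We recall their construction, which we need again in the next section, and use several disjoint copies of it.

\begin{proposition}\label{prop:lower}
Let $R,\eps>0$, $\alpha=R+\eps\le1$ and $b=\lceil R/\eps\rceil$. Let $\cC$ be an additive code of rate $R$, with $q>\ell$, with $n$ sufficiently large, and with $\alpha n$ an integer. Then some input lists give $|\LIST(\cC,\alpha)|\ge\lfloor1/\alpha\rfloor\cdot\ell^b$.
\end{proposition}

\begin{proof}
Take $\lfloor1/\alpha\rfloor$ disjoint groups of $\alpha n$ coordinates, and split each into $b$ nearly equal blocks. Since $b<\alpha/\eps$, we have $\alpha(1-1/b)<R$. So the codewords vanishing on any $b-1$ blocks form a space of dimension $\Omega(n)$. Choose linearly independent codewords $f_{g,j}$, where $f_{g,j}$ vanishes on all blocks of group $g$ other than block $j$.

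Fix $\Gamma\subseteq\F_q^\times$ of size $\ell$. The codewords $\sum_jy_jf_{g,j}$, over all groups $g$ and all $y\in\Gamma^b$, are distinct. Those belonging to group $g$ take at most $\ell$ values at each coordinate of that group. Use these values as the lists.
\end{proof}

\begin{remark}\label{rem:cz}
The conjecture of Chen and Zhang \cite[Conjecture 3.6]{CZ25}, as stated in \cite{CCSZ26}, concerns FRS codes with large $s$ and $n$. For each integer $a\ge2$, it predicts fewer than $\ell^a$ codewords at every fixed radius below $(1-\ell^{1-a})(1-\frac{aR}{a-1})$. For $\ell=4$, $a=3$ and $R=0.13$, this threshold exceeds $0.754$. But Proposition~\ref{prop:lower} with $\eps=0.12$ gives $4\cdot4^2=\ell^3$ codewords at radius $0.75$. So that conjecture fails as stated.
\end{remark}

\section{Limits of sum-set descriptions}

As in \cite[Conjecture 5.2]{GG25}, this section uses the strict list
\[ \LIST^{>}=\{c\in\cC:|\agr(c)|>(R+\eps)n\}. \]

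\subsection{Exact descriptions}

We show that every subset of the grid in Proposition~\ref{prop:lower} can be cut out by a list, while sum-sets cut out few subsets.

\begin{theorem}\label{thm:exact}
Let $R,\eps>0$ with $R+\eps<1$, let $b=\lceil R/\eps\rceil$, and let $\ell,u,v\ge2$ be integers. Every FRS code of rate $R$ and sufficiently large block length, with any folding parameter, has input lists of size exactly $\ell$ with the following property. If $\LIST^{>}$ is a union of $N$ many $(u,v)$ sum-sets, then
\[ N\ge\frac{\ell^b}{(uv+b)\log_2(2v^u\ell^b)} . \]
\end{theorem}

For $R=1/2$, $\ell=v=2$ and $u=O(1/\eps)$, this bound is $2^{\Omega(1/\eps)}$. Hence \cite[Conjecture 5.2]{GG25} is false.

\begin{proof}
Fix $\Gamma\subseteq\F_q$ of size $\ell$. Split the first $a=\lfloor(R+\eps)n\rfloor$ coordinates into $b$ nearly equal blocks. Among the other coordinates, reserve a distinct coordinate $i_y$ for each $y\in\Gamma^b$.

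Let $F_j$ be the monic polynomial with simple roots exactly at the evaluation points of the blocks other than $j$. As in Proposition~\ref{prop:lower}, its degree is less than $Rsn$. Let $f_j$ be the encoding of $\lambda_jF_j$, for scalars $\lambda_j$ to be chosen, and let $c^y=\sum_jy_jf_j$.

For $y\ne y'$ and a reserved coordinate $i$, the condition $\sum_j(y_j-y_j')\lambda_jF_j(\xi_i)=0$ is a nontrivial linear equation in $\lambda$. There are at most $\ell^{3b}<q$ such equations, so some $\lambda$ violates them all. For this $\lambda$, the codewords $c^y$ take distinct values at every reserved coordinate. In particular, all $\lambda_j$ are nonzero. Let $\mathcal G=\{c^y:y\in\Gamma^b\}$.

\emph{Every subset $\mathcal W\subseteq\mathcal G$ equals $\LIST^{>}\cap\mathcal G$ for some lists.} At a coordinate $i$ in block $j$, let $L_i=\Gamma\cdot\pi_i(f_j)$. At every other coordinate, take $\ell$ symbols that no member of $\mathcal G$ has there. Then, for each $c^y\in\mathcal W$, replace one symbol of $L_{i_y}$ by $\pi_{i_y}(c^y)$. The members of $\mathcal W$ now have $a+1$ agreements, and the other members of $\mathcal G$ have exactly $a$.

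\emph{Sum-sets have few intersections with $\mathcal G$.} By padding and repeating elements, any $(u,v)$ sum-set can be written as $P=\sum_{h=1}^u\{a_{h,1},\dots,a_{h,v}\}$. Let $\Theta:\F_q^{uv+b}\to\Sigma^n$ be the linear map sending the unit vectors to the $a_{h,k}$ and the $f_j$. An equality $\sum_ha_{h,k_h}=c^y$ says that a particular vector lies in $\ker\Theta$. There are $v^u\ell^b$ such vectors, and they do not depend on $P$.

The collection of those vectors that lie in $\ker\Theta$ is determined by a maximal independent subcollection, which has size at most $uv+b$. So $P\cap\mathcal G$ takes at most $(v^u\ell^b+1)^{uv+b}$ values. Counting the empty set as well, there are at most $2^E$ values, where $E=(uv+b)\log_2(2v^u\ell^b)$.

Unions of at most $N$ sum-sets therefore have at most $2^{EN}$ intersections with $\mathcal G$. When $EN<\ell^b$, some $\mathcal W\subseteq\mathcal G$ is not among them. The lists constructed for this $\mathcal W$ prove the theorem.
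\end{proof}

\subsection{Covers and locally decodable codes}

A binary code is a \emph{$(u,\rho)$ locally decodable code} (LDC) if every message bit can be recovered, with probability at least $2/3$, by $u$ queries to any word within relative distance $\rho$ of the encoding \cite{KT00}. For constant $u\ge3$ and $\rho>0$, it is a long-standing open problem whether the length can be polynomial in the message length. The known constructions, including the recent one in \cite{PIR26}, have superpolynomial length.

\begin{theorem}\label{thm:ldc}
Fix integers $C,u\ge1$ and $R\in(0,1/2]$, and put $\eps=R/(32C)$. Suppose that, for every sufficiently large $\ell$, there are arbitrarily long additive codes of rate $R$ in characteristic $2$ such that, for all input lists of size $\ell$, the set $\LIST^{>}$ is contained in a union of $\ell^C$ many $(u,\ell^C)$ sum-sets. Then there is an infinite family of binary linear $(u,\frac1{24u})$ LDCs of polynomial length.
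\end{theorem}

The containment version of \cite[Conjecture 5.2]{GG25} implies the hypothesis, with an absolute constant $C$ and $u=O(C)$. The theorem also covers summands of size $\poly(\ell)$, and any number of summands that is independent of $\ell$.

We use the generalized leftover hash lemma \cite[Lemma 2.4]{DORS08}. Let $A,A'$ be random variables with $\sum_{a'}\max_a\Pr[A=a,A'=a']\le p$, and let $h$ be a uniformly random function into $\{0,1\}^\kappa$. Then the expected total variation distance between $(h(A),A')$ and $(\mathrm{Unif},A')$ is at most $\frac12\sqrt{2^\kappa p}$, where $\mathrm{Unif}$ is uniform and independent of $A'$.

\begin{proof}
Let $Q=16C$, $d=4u^2$, $\mathcal V=[Q]^d$ and $m=|\mathcal V|$. Let $w$ be a large integer and put $\ell=w^{m/Q}$, so that $\ell^C=w^{m/16}$. Implied constants may depend on $C$, $u$ and $R$.

\emph{Step 1: the lists.} A \emph{slice} is one of the $dQ$ subsets of $\mathcal V$ obtained by fixing the value of one position. An \emph{edge} is a nonempty set $e\subseteq\mathcal V$ contained in at least $d/2$ slices. Split $\lfloor(R+\eps)n\rfloor+1$ coordinates into $dQ$ nearly equal blocks, one per slice. For an edge $e$, the blocks whose slices do not contain $e$ have total size at most
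\[ (R+\eps)\Bigl(1-\frac1{2Q}\Bigr)n+O(1)=R\Bigl(1-\frac1{4Q^2}\Bigr)n+O(1). \]
So the codewords vanishing on these blocks form a space of dimension $\Omega(n)$. Taking $n$ large in terms of $w$, choose such a codeword $f_{e,\sigma}$ for every edge $e$ and every $\sigma\in[w]^e$, with all the choices linearly independent.

For $x\in[w]^{\mathcal V}$, put $\Phi(x)=\sum_ef_{e,x_e}$, where $x_e$ is the restriction of $x$ to $e$. On the block of a slice, $\Phi(x)$ depends only on the restriction of $x$ to that slice, so it takes at most $\ell$ values. Hence there are lists of size $\ell$ for which every $\Phi(x)$ lies in $\LIST^{>}$.

By hypothesis, one sum-set $A_1+\dots+A_u$ with $|A_j|\le w^{m/16}$ contains $\Phi(x)$ for all $x$ in a set $B$ of size at least $w^{15m/16}$. Fix maps $g_j:B\to A_j$ with $\Phi(x)=\sum_jg_j(x)$.

\emph{Step 2: each summand reveals few entries.} For $x\in B$, let $V_j(x)$ be the set of $v\in\mathcal V$ such that at least a $w^{-1/2}$ fraction of the $x'\in g_j^{-1}(g_j(x))$ satisfy $x'_v=x_v$. Given $g_j(x)$, there are at most $\sqrt w$ possible values of $x_v$ with $v\in V_j(x)$. So the number of $x\in B$ with $|V_j(x)|\ge m/2$ is at most
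\[ w^{m/16}\cdot2^m\cdot w^{3m/4}\le2^mw^{-m/8}|B| . \]
For large $w$, there is therefore a set $B'\subseteq B$ with $|B'|\ge2^{-um-1}|B|$ on which each $V_j(x)$ equals a fixed set $V_j$ of size less than $m/2$.

\emph{Step 3: an edge contained in no $V_j$.} Let $\Delta_j$ be the Hamming distance from a uniform point of $\mathcal V$ to $\mathcal V\setminus V_j$. By the Efron--Stein inequality, its variance is at most $d/2$. It vanishes with probability at least $1/2$, so $\E\Delta_j\le\sqrt d$.

Hence some point has $\sum_j\Delta_j\le u\sqrt d=d/2$. Let $v_j\in\mathcal V\setminus V_j$ be nearest to that point. Then $v_1,\dots,v_u$ all agree in at least $d/2$ positions, so $e=\{v_1,\dots,v_u\}$ is an edge.

\emph{Step 4: hashing.} Let $X$ be uniform in $B'$, and let $\mu_j$ be the law of $g_j(X)$. Since $v_j\in e\setminus V_j$,
\[ \sum_{a\in A_j}\max_\sigma\Pr[X_e=\sigma,\ g_j(X)=a]\le w^{-1/2}\frac{|B|}{|B'|}=O(w^{-1/2}). \]
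Let $k$ be a power of two with $w^{1/4}/2<k\le w^{1/4}$. By the leftover hash lemma, some $h:[w]^e\to[2k]$ satisfies
\[ \zeta:=\sum_j\TV\bigl((h(X_e),g_j(X)),\ (\mathrm{Unif},g_j(X))\bigr)=O(w^{-1/8}). \]

Let $\mu_{j,y}$ be the law of $g_j(X)$ given $h(X_e)=y$. Call $y$ \emph{good} if it has positive probability and $\sum_j\TV(\mu_{j,y},\mu_j)\le1/4$. By the triangle inequality, this sum has expectation at most $2\zeta$ for $y=h(X_e)$. So $h(X_e)$ is good with probability at least $1-8\zeta$, and a uniform $y$ is good with probability at least $1-9\zeta\ge1/2$. Fix a set $\mathcal Y$ of $k$ good values.

\emph{Step 5: the code.} Extend a message $z\in\F_2^{\mathcal Y}$ by zeros to $[2k]$. Define an $\F_2$-linear map $\varphi_z:\Sigma^n\to\F_2$ by $\varphi_z(f_{e,\sigma})=z_{h(\sigma)}$ for our edge $e$. Let it vanish on the codewords chosen for all other edges, and on a fixed complement of the $\F_2$-span of all chosen codewords. Then $\varphi_z$ is linear in $z$, and
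\begin{equation}\label{eq:decode}
z_{h(x_e)}=\varphi_z(\Phi(x))=\sum_{j=1}^u\varphi_z(g_j(x))\qquad\text{for all }x\in B'.
\end{equation}
The encoding of $z$ contains $\lceil\ell^C\mu_j(a)\rceil$ copies of the bit $\varphi_z(a)$, for each $j\in[u]$ and $a\in A_j$. Its length is at most $2u\ell^C=k^{O(1)}$.

To decode $z_y$, sample $X$ conditioned on $h(X_e)=y$. For each $j$, query a uniformly random copy of the bit indexed by $(j,g_j(X))$, and output the sum of the answers. By \eqref{eq:decode}, this is correct if no queried position is corrupted.

At most $\ell^C/12$ positions are corrupted. If each $g_j(X)$ had law $\mu_j$, every position would be queried with probability at most $\ell^{-C}$. Since $y$ is good, the decoder therefore fails with probability at most $1/12+1/4=1/3$.
\end{proof}

\section{Open Questions and Conjectures}

Theorem~\ref{thm:size} has the exact exponent. In the presence of errors, Theorem~\ref{thm:main} only comes within a factor $1+\gamma$ of it, at a cost of $r^{O(1/\gamma)}$. Our choice of coordinates is also randomized, so the derandomization question of \cite{GG25} remains open.

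\begin{question}
Can FRS codes with sufficiently large folding be list-recovered in time $\widetilde O(n)\cdot\poly(s,\log q,\ell/\eps)\cdot\ell^{R/\eps}$? Can this be done deterministically?
\end{question}

We have not settled the containment version of the sum-set conjecture.

\begin{question}
Can the hypothesis of Theorem~\ref{thm:ldc} be refuted unconditionally?
\end{question}

Finally, the factor $(r/\eps)^2$ in Theorem~\ref{thm:size} is not always the best available. The bound of \cite{BCDZ25} remains better when $(r/\eps)^2>\alpha^{-K}$, for instance when $\eps$ is fixed and $r$ is very large. Proposition~\ref{prop:lower} shows that a factor of order $1/\alpha$ is necessary.

\begin{conjecture}
In every $\tau$-design, $|\LIST(\cH,\tau+\eps)|=O\bigl(\ell^{(\tau+\eps)/\eps}/\eps\bigr)$.
\end{conjecture}

\addcontentsline{toc}{section}{References}
{\small
\begin{thebibliography}{CDKSY13}

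\bibitem[AHS25]{AHS25} V.~Ashvinkumar, M.~Habib, S.~Srivastava. Algorithmic improvements to list decoding of folded Reed--Solomon codes. Preprint, 2025.

\bibitem[ANS17]{ANS17} M.~Abo Khamis, H.~Q.~Ngo, D.~Suciu. What do Shannon-type inequalities, submodular width, and disjunctive Datalog have to do with one another? PODS 2017.

\bibitem[arX26a]{NearOpt26} Explicit list-recoverable codes with nearly optimal list size at capacity. arXiv:2612.22665, 2026.

\bibitem[arX26b]{PIR26} Quasipolynomial-size private simultaneous messages, improved PIR and LDC. arXiv:2612.15483, 2026.

\bibitem[BB12]{BB12} P.~Balister, B.~Bollob\'as. Projections, entropy and sumsets. \emph{Combinatorica}, 2012.

\bibitem[BCC+26]{BCC26} J.~Brakensiek, Y.~Chen, M.~Cheraghchi, R.~Goyal, V.~Guruswami, A.~Putterman, Z.~Zhang. Explicit subspace evasive sets via subspace designs. arXiv:2611.14909, 2026.

\bibitem[BCDZ25]{BCDZ25} J.~Brakensiek, Y.~Chen, M.~Dhar, Z.~Zhang. Combinatorial bounds for list recovery via discrete Brascamp--Lieb inequalities. arXiv:2510.13775; STOC 2026.

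\bibitem[CCSZ26]{CCSZ26} Y.~Chen, M.~Cheraghchi, K.-S.~Si, Z.~Zhang. Evidence toward a conjecture in list recoverability of folded Reed--Solomon codes. arXiv:2611.30030, 2026.

\bibitem[CDKSY13]{CDKSY13} M.~Christ, J.~Demmel, N.~Knight, T.~Scanlon, K.~Yelick. Communication lower bounds and optimal algorithms for programs that reference arrays, Part 1. Preprint, 2013.

\bibitem[CZ25]{CZ25} Y.~Chen, Z.~Zhang. Explicit folded Reed--Solomon and multiplicity codes achieve relaxed generalized Singleton bounds. STOC 2025.

\bibitem[DGW19]{DGW19} Z.~Dvir, A.~Golovnev, O.~Weinstein. Static data structure lower bounds imply rigidity. STOC 2019.

\bibitem[DORS08]{DORS08} Y.~Dodis, R.~Ostrovsky, L.~Reyzin, A.~Smith. Fuzzy extractors: how to generate strong keys from biometrics and other noisy data. \emph{SIAM J. Comput.}, 2008.

\bibitem[GG25]{GG25} R.~Goyal, V.~Guruswami. Structure theorems (and fast algorithms) for list recovery of subspace-design codes. arXiv:2512.08017, 2025.

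\bibitem[GGH26]{GGH26} R.~Goyal, V.~Guruswami, J.-T.~Hsieh. Explicit constant-alphabet subspace design codes. arXiv:2604.15218, 2026.

\bibitem[GHKS25]{GHKS25} R.~Goyal, P.~Harsha, M.~Kumar, A.~Shankar. Fast list recovery of univariate multiplicity and folded Reed--Solomon codes. ECCC TR25-194, 2025.

\bibitem[GI01]{GI01} V.~Guruswami, P.~Indyk. Expander-based constructions of efficiently decodable codes. FOCS 2001.

\bibitem[GK16]{GK16} V.~Guruswami, S.~Kopparty. Explicit subspace designs. \emph{Combinatorica}, 2016.

\bibitem[GR08]{GR08} V.~Guruswami, A.~Rudra. Explicit codes achieving list decoding capacity: error-correction with optimal redundancy. \emph{IEEE Trans. Inf. Theory}, 2008.

\bibitem[GW13]{GW13} V.~Guruswami, C.~Wang. Linear-algebraic list decoding for variants of Reed--Solomon codes. \emph{IEEE Trans. Inf. Theory}, 2013.

\bibitem[GX13]{GX13} V.~Guruswami, C.~Xing. List decoding Reed--Solomon, algebraic-geometric, and Gabidulin subcodes up to the Singleton bound. STOC 2013.

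\bibitem[KRSW23]{KRSW23} S.~Kopparty, N.~Ron-Zewi, S.~Saraf, M.~Wootters. Improved list decoding of folded Reed--Solomon and multiplicity codes. \emph{SIAM J. Comput.}, 2023.

\bibitem[KT00]{KT00} J.~Katz, L.~Trevisan. On the efficiency of local decoding procedures for error-correcting codes. STOC 2000.

\bibitem[LMS25]{LMS25} M.~Levi, J.~Mosheiff, N.~Shagrithaya. Random Reed--Solomon codes and random linear codes are locally equivalent. FOCS 2025.

\bibitem[LS25]{LS25} R.~Li, N.~Shagrithaya. Near-optimal list-recovery of linear code families. APPROX/RANDOM 2025.

\bibitem[NPRR18]{NPRR18} H.~Q.~Ngo, E.~Porat, C.~R\'e, A.~Rudra. Worst-case optimal join algorithms. \emph{J. ACM}, 2018.

\bibitem[Tam24]{Tam24} I.~Tamo. Tighter list-size bounds for list-decoding and recovery of folded Reed--Solomon and multiplicity codes. \emph{IEEE Trans. Inf. Theory}, 2024.

\end{thebibliography}}

\end{document}
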